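\documentclass[11pt]{amsart}

\usepackage{amssymb,amsmath,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\numberwithin{equation}{section}

\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\T}{\mathbb T}
\newcommand{\F}{\mathbb F}
\newcommand{\X}{\mathfrak X}
\newcommand{\QQ}{\mathcal Q}
\newcommand{\mm}{\mathfrak m}
\newcommand{\qp}{\Q^*_+}
\newcommand{\rp}{\R^*_+}
\newcommand{\inv}{^{-1}}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\ord}{\operatorname{ord}}

\title[Periodic orbits in Deninger's dynamical systems]{The closure of the periodic orbits\\ in Deninger's dynamical systems}
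\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine the closure of an arbitrary set of periodic points in the dynamical system which Deninger attaches to a normal scheme of finite type over $\Z$. In particular, the closure of all the periodic orbits is the unitary subsystem; in higher dimensions, Deninger's description of this closure depended on a conjecture. The main step is to find the quasi-orbit space for the Frobenius action of $\qp$ on the unitary points. We also show that the packets of periodic orbits equidistribute, and that no closed subsystem with a finite-dimensional leaf meets infinitely many packets.
\end{abstract}

\maketitle

\section*{Introduction}

In his search for a dynamical interpretation of zeta functions, Deninger has attached a flow $X_0$ to every integral normal scheme $\X_0$ of finite type over $\Z$ \cite{den,den-survey}. The construction builds on work of Kucharczyk and Scholze \cite{kuc-sch}. The flow is the suspension of an action of $\qp$ on a space $\check\X_0(\C)$, the typical leaf, whose points come from characters of the multiplicative groups of residue fields. Once an admissibility condition is imposed on these characters, the periodic orbits fall into packets, one for each closed point $y$ of $\X_0$, and the orbits in the packet of $y$ have length $\log|\kappa(y)|$. For abelian number fields, Morishita has related these flows to the adelic spaces of Connes and Consani \cite{mor}.

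The leaf, however, is too large. For $\X_0$ flat over $\Z$ it ought to have dimension $2\dim\X_0$, and it is infinite-dimensional. Deninger was therefore led to study the closure of the union of the periodic orbits. He computed it for rings of integers, using results of Perucca on the orders of reductions of algebraic numbers \cite{per}, and he described it in general under a conjectural extension of her results to higher dimensions (see the introduction of \cite{den}). Here we shall settle the problem unconditionally, in every dimension and every characteristic: the closure consists of all the unitary characters. In fact we find the closure of \emph{any} set of periodic points of the admissible system. It depends only on the set $\Sigma$ of closed points whose packets are met, and it consists of the unitary characters lying over the closure of $\Sigma$ in the constructible topology (Theorems~\ref{leaf} and~\ref{flow}). This goes beyond Deninger's result even for $\Spec\Z$. If we choose one periodic point for each prime in an infinite set, however sparse, then the closure already contains every unitary character of $\overline\Q{}^\times$. So one cannot reach a closed subsystem of finite dimension by discarding orbits or primes, as long as infinitely many primes are kept (Corollary~\ref{cube}).

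We neither assume nor prove an extension of Perucca's theorem. Her results produce special primes at which the orders of given elements are prescribed. All we need is that an element other than $1$ does not reduce to $1$, and this holds outside a proper closed subset. Weyl's criterion turns this observation into an approximation theorem for characters (see \S\ref{weyl}). We use the criterion to compute the quasi-orbit space for the action of $\qp$ on the unitary characters. The quasi-orbits are parametrised by the divisible subgroups of the multiplicative groups of the residue fields, and their topology describes every closed invariant set (Proposition~\ref{qospace}). For characters of the roots of unity alone, the corresponding computation is due to Laca and Raeburn \cite{lac-rae}.

To deal with sets which are not invariant under the flow, we have to keep track of the real coordinate in the suspension. We do this in \S\ref{suspension}, where we also prove that the packets equidistribute as the closed points move towards a generic point (Corollary~\ref{equi}).

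\section{Weyl's criterion}\label{weyl}

Let $R$ be a countable commutative ring with identity, and write $r(x)$ for the image of $r\in R$ in the residue field $\kappa(x)$ of $x\in\Spec R$. Unless the Zariski topology is mentioned, we give $\Spec R$ the \emph{constructible topology}, which is generated by the sets $\{x:r(x)=0\}$ and their complements. This topology is compact and metrisable.

Let $A_x$ be the compact dual of the discrete group $\kappa(x)^\times$. We put $\chi(0)=0$ for $\chi\in A_x$, and identify $\chi$ with the function $P:r\mapsto\chi(r(x))$ on $R$. As $x$ varies, we obtain exactly the functions $P:R\to\T\cup\{0\}$ such that
$$
P(0)=0,\quad P(1)=1,\quad P(ab)=P(a)P(b),\quad P(a)=0\Longrightarrow P(a+b)=P(b);
$$
the prime ideal $x$ is recovered as $P\inv(0)$. Since $0$ is isolated in $\T\cup\{0\}$, these conditions are closed under pointwise convergence. Thus $Z(R):=\bigsqcup_xA_x$ is a compact metrisable space, each $A_x$ is a closed subspace, and the projection $Z(R)\to\Spec R$ is continuous.

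Suppose that $x_n\to x$ and $t\in\kappa(x)^\times$. If $t=a(x)/b(x)$ with $a,b\in R$, then $t_n:=a(x_n)/b(x_n)$ is a well-defined element of $\kappa(x_n)^\times$ for large $n$. A different choice of $a$ and $b$ changes only finitely many $t_n$, and $(st)_n=s_nt_n$ for large $n$. By considering $a-b$, we see that for each fixed $t$,
\begin{equation}\label{eventually}
t_n=1\iff t=1\qquad\text{for all large }n.
\end{equation}
For a probability measure $\nu$ on $A_x$ we write $\hat\nu(t)=\int\chi(t)\,d\nu(\chi)$. We need the following version of the classical criterion, in which the group is allowed to vary.

\begin{theorem}[Weyl's criterion]\label{criterion}
Suppose that $x_n\to x$, and that $\nu_n$ and $\nu$ are probability measures on $A_{x_n}$ and $A_x$ such that $\hat\nu_n(t_n)\to\hat\nu(t)$ for every $t\in\kappa(x)^\times$. Then $\nu_n\to\nu$ weakly on $Z(R)$. In particular, an open set which meets the support of $\nu$ meets the support of $\nu_n$ for all large $n$.
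\end{theorem}

\begin{proof}
The functions $f_{a,b}(P):=P(a)\overline{P(b)}$ separate the points of $Z(R)$, and satisfy $f_{1,1}=1$, $\overline{f_{a,b}}=f_{b,a}$ and $f_{a,b}f_{c,d}=f_{ac,bd}$. By the Stone--Weierstrass theorem it is enough to test convergence on them. If $(ab)(x)=0$, then $f_{a,b}$ vanishes on $A_x$, and on $A_{x_n}$ for large $n$. Otherwise, put $t=a(x)/b(x)$; the integrals of $f_{a,b}$ against $\nu$ and, for large $n$, against $\nu_n$ are $\hat\nu(t)$ and $\hat\nu_n(t_n)$. The last assertion holds because $\liminf\nu_n(O)\ge\nu(O)$ for every open set $O$.
\end{proof}

Now suppose that every residue field of $R$ is algebraically closed. The group $W_x$ of roots of unity in $\kappa(x)$ is then divisible, so $\kappa(x)^\times=W_x\times V$ for some $\Q$-vector space $V$. Let $E_x\subset A_x$ be the set of characters which are injective on $W_x$. Then $E_x=I\times\widehat V$, where $I$ is the set of injective characters of $W_x$, and the compact group $\Aut W_x$ acts freely and transitively on $I$. We let $\nu_x$ be the product of the invariant probability measure on $I$ and the Haar measure on $\widehat V$. Its support is $E_x$.

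If $t$ has infinite order, then integrating over $\widehat V$ gives $\hat\nu_x(t)=0$. If $t$ has order $k$, then $\chi(t)$ is uniformly distributed over the primitive $k$th roots of unity, whose sum is the M\"obius function $\mu(k)$. Hence
\begin{equation}\label{ramanujan}
\hat\nu_x(t)=c(\ord t),\qquad\text{where } c(k):=\mu(k)/\varphi(k)\text{ and } c(\infty):=0.
\end{equation}
In particular, $\nu_x$ does not depend on the choice of $V$.

\begin{proposition}\label{continuous}
If $x_n\to x$, then $\nu_{x_n}\to\nu_x$ weakly on $Z(R)$.
\end{proposition}

\begin{proof}
Applying \eqref{eventually} to each power of $t$ shows that $\ord t_n\to\ord t$ in $\N\cup\{\infty\}$. Since $\varphi(k)\to\infty$, the function $c$ is continuous on $\N\cup\{\infty\}$. The result now follows from \eqref{ramanujan} and Theorem~\ref{criterion}.
\end{proof}

This use of Ramanujan sums is familiar from the equidistribution of Galois orbits of torsion points in a torus, which is the simplest case of Bilu's theorem \cite{bil}.

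Our rings will arise as follows. Let $R_0$ be a finitely generated domain, let $K$ be an algebraic closure of its field of fractions, and let $R$ be the integral closure of $R_0$ in $K$. Every monic polynomial over $R$ splits into linear factors, so all the residue fields of $R$ are algebraically closed. If $\mm$ is a maximal ideal, then $R/\mm\cong\overline\F_p$ for some $p$, and $E_\mm$ is the set of injective characters of $(R/\mm)^\times$. The next corollary is the approximation property behind Deninger's problem. Notice that it holds at \emph{every} maximal ideal outside a proper closed subset.

\begin{corollary}\label{approx}
Let $R_0\subset R\subset K$ be as above, let $\chi:K^\times\to\T$ be a character, let $T$ be a finite subset of $R\setminus\{0\}$, and let $0<\varepsilon<1$. Then there is a nonzero $f\in R_0$ with the following property. For every maximal ideal $\mm$ of $R$ not containing $f$, we have $T\cap\mm=\emptyset$, and there is a character $\psi$ of $(R/\mm)^\times$ with finite kernel such that
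$$
|\psi(t\bmod\mm)-\chi(t)|<\varepsilon\qquad\text{for all }t\in T.
$$
If $\chi$ is injective on the roots of unity, then $\psi$ can be taken to be injective.
\end{corollary}

\begin{proof}
Let $\eta$ be the generic point of $\Spec R$, and suppose first that $\chi\in E_\eta$. The open set
$$
O:=\{P\in Z(R):|P(t)-\chi(t)|<\varepsilon\text{ for all }t\in T\}
$$
has $\nu_\eta(O)>0$. By Proposition~\ref{continuous}, $O$ meets $E_x$ for all $x$ in some neighbourhood of $\eta$. This neighbourhood contains a set $\{x:g(x)\ne0\}$ with $g\in R\setminus\{0\}$. The constant term $f\in R_0$ of a monic equation of least degree for $g$ is a nonzero multiple of $g$, and it has the required property.

In general, write the group generated by $T$ as $\langle\zeta\rangle\times L$, where $\zeta$ is a root of unity and $L$ is free abelian. Choose an injective character $\chi_0$ of $W_\eta$ and an integer $k\ge1$ such that $\chi_0(\zeta)^k=\chi(\zeta)$. Extend $\chi_0$ to $W_\eta\times L$ in such a way that $\chi_0^k=\chi$ on $L$, and then extend it to $K^\times$. Apply the first case to $\chi_0$ and $\varepsilon/k$, and take the $k$th power of the resulting injective character.
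\end{proof}

\section{The quasi-orbit space of the typical leaf}\label{typical}

Let $\X_0$ be an integral normal scheme of finite type over $\Z$, let $K$ be an algebraic closure of its function field $K_0$, and let $G=\Aut(K/K_0)$. We write $\pi:\X\to\X_0$ for the normalisation of $\X_0$ in $K$. The group $G$ acts transitively on each fibre of $\pi$ \cite[Theorem~9.3]{mat}. By a \emph{chart} we mean the inverse image $\Spec R$ of an affine open subscheme $\Spec R_0$ of $\X_0$. Gluing gives constructible topologies on $\X$ and $\X_0$, for which $\pi$ is continuous. We write $\Sigma^c$ for the constructible closure of a set $\Sigma\subset\X_0$. Because $\X_0$ is Noetherian, $y$ belongs to $\Sigma^c$ if and only if the points of $\Sigma$ in the Zariski closure of $y$ are Zariski dense there.

We now recall Deninger's spaces; see \cite{den}, \cite[\S4]{den-survey} and \cite[\S2]{mor}. The set $\dot\X(\C)$ consists of the pairs $(x,\chi)$ with $x\in\X$ and $\chi:\kappa(x)^\times\to\C^\times$ a homomorphism. Over a chart $\Spec R$, such a pair is identified with the function $P:r\mapsto\chi(r(x))$ on $R$. The part of $\dot\X(\C)$ lying over a chart is open, and carries the topology of pointwise convergence. The group $G$ acts by $P\mapsto P\circ\sigma$, and this action commutes with the Frobenius maps $F_n(x,\chi):=(x,\chi^n)$ for $n\ge1$. We include a proof of the following basic property.

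\begin{lemma}\label{openemb}
Each $F_n$ is a homeomorphism of $\dot\X(\C)$ onto an open subset.
\end{lemma}

\begin{proof}
We can work over a chart $\Spec R$. Since $\kappa(x)^\times$ is divisible, $F_n$ is injective, and its range consists of the pairs $(x,\chi)$ for which $\chi$ is trivial on the $n$th roots of unity in $\kappa(x)$. These roots are the images of the finitely many $\zeta\in R$ with $\zeta^n=1$. Since $P(\zeta)^n=1$ for every $P$, the conditions $P(\zeta)=1$ are open. On the range, the inverse is given by $(F_n\inv P)(r)=P(r^{1/n})$ for any choice of root $r^{1/n}\in R$, and hence is continuous.
\end{proof}

The direct limit $\check\X(\C)$ of $\dot\X(\C)$ under the maps $F_n$ therefore contains $\dot\X(\C)$ as an open subset. The $F_n$ extend to an action $q\mapsto F_q$ of $\qp$ by homeomorphisms, and every orbit meets $\dot\X(\C)$. The \emph{typical leaf} is $\check\X_0(\C):=\check\X(\C)/G$, and it contains $\dot\X_0(\C):=\dot\X(\C)/G$ as an open subset. We say that $F_q(x,\chi)$ lies over $x$ and over $\pi(x)$, and that it is \emph{unitary} if $|\chi|=1$. The unitary points form closed invariant sets $\check\X(\T)$ and $\check\X_0(\T)$. The unitary points of $\dot\X(\C)$ over a chart form the space $Z(R)$ of \S\ref{weyl}.

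We call $F_q(x,\chi)$, or its image in $\check\X_0(\C)$, a \emph{packet point} if $x$ is closed and $\ker\chi$ is finite. Packet points are unitary, because $\overline\F{}_p^\times$ is a torsion group. Deninger's admissibility conditions require, among other things, that $\ker\chi$ have a finite torsion subgroup. He proves that the periodic orbits of the resulting flows are the suspensions of orbits of packet points, and that they occur over every closed point of $\X_0$ (see the introduction of \cite{den}, and \cite[Theorem~4.2]{den-survey}). We shall work with arbitrary packet points, so our results apply to all of his conditions at once.

Our first task is to find the orbit closures in $\check\X(\T)$. For $\chi\in A_x$, let $D(\chi)$ be the largest divisible subgroup of $\ker\chi$. For a subgroup $D$ of $\kappa(x)^\times$, let $D^\perp$ be its annihilator in $A_x$.

\begin{lemma}\label{orbit}
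For $\chi\in A_x$, the closure of the $\qp$-orbit of $(x,\chi)$ meets $\dot\X(\C)$ precisely in $D(\chi)^\perp$.
\end{lemma}

\begin{proof}
The orbit meets the open set $\dot\X(\C)$ in
$$
S:=\{\psi\in A_x:\psi^n=\chi^m\text{ for some }m,n\ge1\},
$$
and $A_x$ is closed in $\dot\X(\C)$, so we have to find the closure of $S$ in $A_x$. Since $S$ is a subsemigroup of a compact group, $\overline S$ is a subgroup. Thus $\overline S=B^\perp$, where $B$ is the intersection of the kernels of the characters in $S$.

Let $t\in D(\chi)$, and suppose that $\psi^n=\chi^m$. We can write $t=s^n$ with $s\in D(\chi)$, and then $\psi(t)=\chi(s)^m=1$. Hence $D(\chi)\subset B\subset\ker\chi$, and it remains to show that $B$ is divisible. Equivalently, we must show that its dual $A_x/\overline S$ is torsion-free. Suppose that $\psi^n=\lim\psi_i$ with $\psi_i\in S$. By Lemma~\ref{openemb}, for large $i$ we have $\psi_i=\theta_i^n$ with $\theta_i\in A_x$, and $\theta_i\to\psi$. The $\theta_i$ belong to $S$, so $\psi\in\overline S$.
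\end{proof}

Two points are in the same \emph{quasi-orbit} if their orbits have the same closure. A closed invariant set is determined by its intersection with $\dot\X(\C)$, so Lemma~\ref{orbit} shows that the pair $(x,D(\chi))$ is a complete invariant of the quasi-orbit of $(x,\chi)$. We therefore put
$$
\QQ:=\{(x,D):x\in\X,\ D\text{ a divisible subgroup of }\kappa(x)^\times\},
$$
and define $\Phi:\check\X(\T)\to\QQ$ by $\Phi(F_q(x,\chi))=(x,D(\chi))$. We give $\QQ$ the weakest topology for which the projection to $\X$ is continuous and the sets
$$
U_{a,b}:=\{(x,D):x\in\Spec R,\ (ab)(x)\ne0,\ a(x)/b(x)\notin D\}
$$
are open, for every chart $\Spec R$ and all $a,b\in R$. This topology is second countable. In the notation of \S\ref{weyl}, $(x_n,D_n)\to(x,D)$ means that $x_n\to x$ and that, for each $t\in\kappa(x)^\times\setminus D$, we have $t_n\notin D_n$ for all large $n$.

\begin{proposition}\label{qospace}
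The map $\Phi:\check\X(\T)\to\QQ$ is a continuous open surjection whose fibres are the quasi-orbits. Consequently, $C\mapsto\Phi\inv(C)$ is a bijection from the closed subsets of $\QQ$ onto the closed $\qp$-invariant subsets of $\check\X(\T)$.
\end{proposition}

\begin{proof}
We have already identified the fibres. A divisible subgroup $D$ is a direct summand of $\kappa(x)^\times$, and $\kappa(x)^\times=W_x\times V$ embeds in $\T\cong(\Q/\Z)\times\R$ because $V$ is countable. So $D$ is the kernel of a character, and $\Phi$ is surjective.

The projection of $\check\X(\T)$ onto $\X$ is invariant and is continuous on each of the open sets $Z(R)$, so it is continuous. By Lemma~\ref{orbit}, an element $t$ lies outside $D(\chi)$ if and only if $\psi(t)\ne1$ for some $\psi\in A_x$ in the orbit of $\chi$. Hence $\Phi\inv(U_{a,b})$ is the union of the translates of the open set
$$
\{P\in Z(R):P(ab)\ne0,\ P(a)\ne P(b)\},
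$$
and $\Phi$ is continuous.

Next let $O$ be open in $\check\X(\T)$, and suppose that $(x_n,D_n)\to(x,D)\in\Phi(O)$. To see that $\Phi(O)$ is open, it suffices to show that some $(x_n,D_n)$ belongs to it. Replacing $O$ by the union of its translates, we may assume that it is invariant. It then contains some $\psi\in A_x$ with $D(\psi)=D$. We may also assume that all the $x_n$ lie in a chart containing $x$. Since $\kappa(x)$ is countable, we can pass to a subsequence such that, for each $t\in\kappa(x)^\times$, either $t_n\in D_n$ for all large $n$ or $t_n\notin D_n$ for all large $n$. The elements of the first kind form a subgroup $D'$, and $D'\subset D$ by the definition of convergence in $\QQ$.

The Fourier transform of the Haar measure on $D_n^\perp$ is the characteristic function of $D_n$, and similarly for $D'$. Theorem~\ref{criterion} therefore applies to these Haar measures. Since $\psi\in D^\perp\subset(D')^\perp$, we deduce that $O$ meets $D_n^\perp$ for large $n$. By surjectivity and Lemma~\ref{orbit}, $D_n^\perp$ lies in the closure of an orbit which $\Phi$ maps to $(x_n,D_n)$. The open set $O$ must meet this orbit, so $(x_n,D_n)\in\Phi(O)$.

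The last assertion follows because $\Phi$ is a quotient map and every closed invariant set is a union of quasi-orbits.
\end{proof}

\begin{remark}
The divisible subgroups of $\Q/\Z$ correspond to the sets of primes. When $\kappa(x)^\times$ is replaced by $\Q/\Z$, Lemma~\ref{orbit} and Proposition~\ref{qospace} become the description of the quasi-orbits of $\qp$ in the finite adeles given in \cite[Lemma~2.3 and Proposition~2.4]{lac-rae}.
\end{remark}

To descend from $\X$ to $\X_0$ we need one more observation.

\begin{lemma}\label{lift}
For every $\Sigma\subset\X_0$, the constructible closure of $\pi\inv(\Sigma)$ is $\pi\inv(\Sigma^c)$.
\end{lemma}

\begin{proof}
The assertion is local, so we may suppose that $\X_0$ is affine. The closure $C$ of $\pi\inv(\Sigma)$ is then compact. Thus $\pi(C)$ is a closed set containing $\Sigma$, and by continuity it equals $\Sigma^c$. Since $C$ is $G$-invariant and $G$ is transitive on the fibres of $\pi$, we have $C=\pi\inv(\pi(C))$.
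\end{proof}

We can now solve the closure problem in the typical leaf.

\begin{theorem}\label{leaf}
Let $Y$ be a $\qp$-invariant set of packet points in $\check\X_0(\C)$, and let $\Sigma$ be the set of closed points of $\X_0$ over which they lie. Then the closure of $Y$ in $\check\X_0(\C)$ is the set of all unitary points lying over $\Sigma^c$. In particular, if $Y$ has a point over every closed point of $\X_0$, then $\overline Y=\check\X_0(\T)$.
\end{theorem}

\begin{proof}
Let $\widetilde Y$ be the inverse image of $Y$ in $\check\X(\C)$. The quotient map by $G$ is open, so the closure of $\widetilde Y$ is the inverse image of $\overline Y$. A finite divisible group is trivial, and hence
$$
\Phi(\widetilde Y)=C:=\{(x,\{1\}):x\in\pi\inv(\Sigma)\}.
$$
Since $\check\X(\T)$ is closed, Proposition~\ref{qospace} implies that the closure of $\widetilde Y$ is $\Phi\inv(\overline C)$.

Every point of $\overline C$ lies over $\Sigma^c$. Conversely, suppose that $(x,D)\in\QQ$ and $\pi(x)\in\Sigma^c$. By Lemma~\ref{lift}, there are $x_n\in\pi\inv(\Sigma)$ with $x_n\to x$. If $t\notin D$, then $t\ne1$, and \eqref{eventually} gives $t_n\ne1$ for large $n$. Thus $(x_n,\{1\})\to(x,D)$, and $(x,D)\in\overline C$. This proves the first assertion. The second follows because the closed points are Zariski dense in every Zariski closed subset of $\X_0$.
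\end{proof}

\begin{corollary}\label{cube}
Let $C$ be a closed $\qp$-invariant subset of $\check\X_0(\C)$. If $C$ contains one packet point over a closed point $y$, then it contains all the points over $y$. If this happens for infinitely many $y$, then $C$ contains a homeomorphic copy of the Hilbert cube, and so is infinite-dimensional.
\end{corollary}

\begin{proof}
The first assertion is Theorem~\ref{leaf} with $\Sigma=\{y\}$. Suppose that the set $\Sigma$ of such $y$ is infinite. Its Zariski closure has an irreducible component of positive dimension, whose generic point $y_0$ is a non-closed point of $\Sigma^c$. Choose $x$ over $y_0$, and a chart $\Spec R\to\Spec R_0$ containing $x$. By Theorem~\ref{leaf}, $C$ contains the image of $A_x$.

There are elements $r_1,r_2,\ldots$ of $R_0$ whose images $t_j$ in $\kappa(x)$ are nonzero and multiplicatively independent. In characteristic $0$ we take the prime numbers. In characteristic $p$, some $\theta\in R_0$ has transcendental image, and we evaluate lifts of the monic irreducible polynomials over $\F_p$ at $\theta$. Extend the $t_j$ to a basis of the $\Q$-vector space $\kappa(x)^\times/W_x$, and let $\lambda_j$ be the coordinate corresponding to $t_j$. The formula
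$$
\chi_s(t):=\exp\Big(i\sum_js_j\lambda_j(t)\Big)
$$
defines a continuous map $s\mapsto\chi_s$ of $[0,1]^\N$ into $A_x$. The continuous functions $P\mapsto P(r_j)$ are $G$-invariant, and take the values $e^{is_j}$ at $\chi_s$. So the resulting map of $[0,1]^\N$ into $C$ is an embedding.
\end{proof}

\section{The flow on the suspension}\label{suspension}

The phase space $X_0$ is the quotient of $\check\X_0(\C)\times\rp$ by the action
$$
q\cdot(z,u)=(F_qz,q\inv u)
$$
of $\qp$, with the quotient topology and the flow $\phi^t[z,u]=[z,e^tu]$. We say that $[z,u]$ is unitary, is a packet point, or lies over $y$, if $z$ does so. The packet points over a closed point $y$ make up its packet. The quotient map
$$
\rho:\check\X(\C)\times\rp\to X_0
$$
is open, because it is the orbit map for an action of $G\times\qp$.

Theorem~\ref{leaf} immediately gives the closure of any union of periodic orbits in $X_0$. For an arbitrary set of packet points, we must approximate the real coordinate and the character simultaneously. We do this by putting powers of the residue characteristic in the denominator, as Laca and Raeburn do for adeles with a vanishing component \cite[Lemma~3.2]{lac-rae}.

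\begin{lemma}\label{point}
Let $z\in\check\X(\C)$ be a packet point over $x\in\X$, and let $u>0$. Then the closure of the $\qp$-orbit of $(z,u)$ contains $A_x\times\rp$.
\end{lemma}

\begin{proof}
A character of $\kappa(x)^\times\cong\overline\F{}_p^\times$ whose kernel has order $k$ is the $k$th power of an injective character. After moving $(z,u)$ within its orbit, we may therefore assume that $z=(x,\chi)$ with $\chi$ injective.

Fix $\psi\in A_x$, a nonempty open interval $J\subset\rp$, and a positive integer $N$ prime to $p$. It suffices to find $q\in J\cap\qp$ such that $F_q\chi$ belongs to $A_x$ and agrees with $\psi$ on the $N$th roots of unity. On these roots we have $\psi=\chi^k$ for some integer $k$. Choose $j$ so large that $N/p^j$ is less than the length of $J$. Then $J$ contains a number $q=m/p^j$ with $m\equiv kp^j\pmod N$. The $p$th power map is an automorphism of $\kappa(x)^\times$, so $F_q\chi\in A_x$. If $t^N=1$ and $s^{p^j}=t$, then $s^N=1$, and
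$$
(F_q\chi)(t)=\chi(s)^m=\chi(s)^{kp^j}=\chi(t)^k=\psi(t).\qedhere
$$
\end{proof}

\begin{theorem}\label{flow}
Let $Y$ be any set of packet points in $X_0$, and let $\Sigma$ be the set of closed points of $\X_0$ over which they lie. Then the closure of $Y$ in $X_0$ is the set of all unitary points lying over $\Sigma^c$. In particular, for each of Deninger's admissibility conditions, the closure in $X_0$ of the union of the periodic orbits is the set of all unitary points.
\end{theorem}

\begin{proof}
Let $Y_1$ be the set of all packet points in $\check\X(\C)$ which lie over $\Sigma$. Since $\rho$ is open, $\rho\inv(\overline Y)$ is the closure of $\rho\inv(Y)$. This closure is invariant under $G\times\qp$, so Lemma~\ref{point} shows that it contains $Y_1\times\rp$. On the other hand, $\rho\inv(Y)\subset Y_1\times\rp$. Hence $\rho\inv(\overline Y)=\overline{Y_1}\times\rp$. By Theorem~\ref{leaf}, $\overline{Y_1}$ is the set of unitary points over $\Sigma^c$.
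\end{proof}

There is also a statistical version of this theorem. For $y\in\X_0$, choose $x$ over $y$, and let $\nu_y$ be the image in $\dot\X_0(\C)$ of the measure $\nu_x$ of \S\ref{weyl}. By \eqref{ramanujan}, the action of $G$ permutes the measures $\nu_x$, so $\nu_y$ does not depend on the choice of $x$. When $y$ is closed, the orbits in its packet are the orbits of the points $[(x,\chi),1]$ with $\chi\in E_x$, so $\nu_y$ is the uniform measure on a cross-section to the packet.

\begin{corollary}\label{equi}
If $y_n\to y$ in the constructible topology of $\X_0$, then $\int f\,d\nu_{y_n}\to\int f\,d\nu_y$ for every continuous function $f$ on $\dot\X_0(\C)$. In particular, suppose that $(y_n)$ is a sequence of closed points which eventually leaves every proper Zariski closed subset. Then the packets of the $y_n$ equidistribute with respect to the uniform measure on the unitary characters of $K^\times$ which are injective on the roots of unity.
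\end{corollary}

\begin{proof}
We may work in a chart $\Spec R$, and then $f$ pulls back to a continuous function on the compact space $Z(R)$. Choose $x_n$ over $y_n$. Every subsequence of $(x_n)$ has a further subsequence which converges to some $x\in\Spec R$, and necessarily $\pi(x)=y$. Along such a subsequence the integrals converge to $\int f\,d\nu_y$, by Proposition~\ref{continuous}. The hypothesis of the second assertion says that $y_n$ converges to the generic point.
\end{proof}

\begin{remark}
(1) If no admissibility condition is imposed, the flow has many more periodic points, but their closure is still the set of unitary points. It is enough to check that each of them is unitary. If $[(x,\chi),u]$ is periodic, then some $\sigma\in G$ fixes $x$ and satisfies $|\chi(\sigma t)|=|\chi(t)|^q$ for all $t\in\kappa(x)^\times$, where $q\ne1$ is a positive rational. Since $\kappa(x)$ is algebraic over $\kappa(\pi(x))$, we have $\sigma^kt=t$ for some $k\ge1$, and this forces $|\chi(t)|=1$.

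(2) Suppose that $\X_0$ is affine. Then $\check\X(\T)$ is a second countable locally compact Hausdorff space. Each $A_x$ is torsion-free, so the only points with nontrivial isotropy in $\qp$ are the trivial characters, which are fixed. Williams' theorem \cite[Theorem~5.3]{wil}, in the form given in \cite[Theorem~1.1]{lac-rae}, now identifies the primitive ideal space of $C_0(\check\X(\T))\rtimes\qp$. It is the quotient of $\QQ\times\widehat{\qp}$ in which $\{(x,D)\}\times\widehat{\qp}$ is collapsed to a point whenever $D\ne\kappa(x)^\times$.

(3) Corollary~\ref{cube} concerns closed subsets. It does not exclude a finite-dimensional phase space which sits in $X_0$ as a non-closed subset, or which only maps to $X_0$. It does show that, when $\dim\X_0\ge1$, the image of any phase space which meets every packet has all the unitary points in its closure, by Theorem~\ref{flow}, and that this closure has an infinite-dimensional leaf.
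\end{remark}

\begin{thebibliography}{9}

\bibitem{bil} Yu.~Bilu, \emph{Limit distribution of small points on algebraic tori}, Duke Math. J. \textbf{89} (1997), 465--476.

\bibitem{den} C.~Deninger, \emph{Dynamical systems for arithmetic schemes}, arXiv:1807.06400.

\bibitem{den-survey} C.~Deninger, \emph{Primes, knots and periodic orbits}, arXiv:2301.11643.

\bibitem{kuc-sch} R.~A.~Kucharczyk and P.~Scholze, \emph{Topological realisations of absolute Galois groups}, in: Cohomology of Arithmetic Groups, Springer Proc. Math. Stat., vol.~245, Springer, 2018, pp.~201--288.

\bibitem{lac-rae} M.~Laca and I.~Raeburn, \emph{The ideal structure of the Hecke $C^*$-algebra of Bost and Connes}, Math. Ann. \textbf{318} (2000), 433--451.

\bibitem{mat} H.~Matsumura, \emph{Commutative Ring Theory}, Cambridge Univ. Press, 1986.

\bibitem{mor} M.~Morishita, \emph{On a relation between Deninger's foliated dynamical systems and Connes--Consani's adelic spaces}, arXiv:2508.15971.

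\bibitem{per} A.~Perucca, \emph{Prescribing valuations of the order of a point in the reductions of abelian varieties and tori}, J. Number Theory \textbf{129} (2009), 469--476.

\bibitem{wil} D.~P.~Williams, \emph{The topology on the primitive ideal space of transformation group $C^*$-algebras and C.C.R. transformation group $C^*$-algebras}, Trans. Amer. Math. Soc. \textbf{266} (1981), 335--359.

\end{thebibliography}

\end{document}
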